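\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage[margin=1in]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\lnk}{\operatorname{lk}}
\newcommand{\Arf}{\operatorname{Arf}}

\begin{document}

\title[Seifert surfaces and 1-solvability]{A change of Seifert surface shows that genus one algebraically slice knots are 1-solvable.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the solvable filtration of Cochran, Orr, and Teichner, the algebraically slice knots form the term $\F_{0.5}$. Davis, Martin, Otto, and Park proved that those of genus one lie in $\F_1$, by passing to a homology concordant knot in another homology sphere. We give an elementary proof which changes only the Seifert surface. Surgery along a possibly non-orientable surface yields a derivative whose components each run twice along the original derivative, so that the Arf invariants cancel.
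\end{abstract}

\maketitle

\section{Introduction}

Fox and Milnor \cite{FM66} organized the knots in $S^3$, taken up to concordance, into an abelian group $\C$. Much of what is known about this group is expressed through the filtration of Cochran-Orr-Teichner \cite{COT03},
$$
\dots\le \F_{1.5}\le \F_1\le \F_{0.5}\le \F_0\le \C,
$$
whose term $\F_n$ is made up of the \textbf{$n$-solvable} knots (see subsection~\ref{sect:filtration}).

The Arf invariant detects membership in $\F_0$, and membership in $\F_{0.5}$ is the same as being algebraically slice. Whether $\F_{0.5}=\F_1$ was left open in \cite{COT03}. Davis-Martin-Otto-Park showed that no knot of genus one separates these two groups. Our purpose is to give a simpler proof of their theorem.

\begin{maintheorem}[\cite{DMOP19}]
Let $K\subseteq S^3$ be an algebraically slice knot which bounds a Seifert surface of genus one. Then $K$ is $1$-solvable.
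\end{maintheorem}

To locate the difficulty, write $x^+$ and $x^-$ for the two pushoffs of a curve $x$ on a Seifert surface. A \textbf{derivative} on a genus $g$ Seifert surface $F$ is a link $L=L_1,\dots,L_g$ on $F$ such that $F-L$ is connected and all of the numbers $\lnk(L_i,L_j^+)$ are zero. A knot is algebraically slice exactly when one, and hence each, of its Seifert surfaces carries a derivative. Derivatives are the usual source of solvable knots.

\begin{proposition*}[\cite{COT03}, Theorem 8.9]
A knot with an $n$-solvable derivative is $(n+1)$-solvable.
\end{proposition*}

In genus one a derivative is a single curve $a$, so the only case at issue is $\Arf(a)=1$. The proof in \cite{DMOP19} deals with it by changing the knot. Given a curve $b$ dual to $a$, generalized satellite operations along $b^+$ and $b^-$ produce a new knot in a new homology sphere. A satellite formula \cite{CD15} shows that the new derivative has Arf invariant zero, and a $4$-dimensional construction of Cochran-Davis \cite{CD16} shows that the new knot is homology concordant to $K$. One then applies the Arf invariant criterion and the proposition above in the new homology sphere, and carries the conclusion back along the homology concordance.

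We keep one observation from \cite{CD15,DMOP19}, namely that $\lnk(a,b^+)$ and $\lnk(a,b^-)$ have opposite parity, and use it differently. It allows us to choose $b$ so that it bounds a surface, in general non-orientable, in the complement of $F$. We compress $F$ along this surface as if it were a disk. The result is another Seifert surface for $K$, and it carries a derivative in which each component is a band sum of \emph{two} copies of $a$. The value of $\Arf(a)$ then no longer matters.

No satellite operations, homology spheres, or homology concordances occur in this argument. Beyond textbook topology we quote only Kauffman's theorem that band-pass moves untie a knot of Arf invariant zero. In particular, we prove the one case of the proposition above that we need. We do not treat the conditional results of \cite{DMOP19} in higher genus.

\subsection{An application}

Because the knot is never changed, the proof gives a little more.

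\begin{corollary}\label{cor:derivative}
An algebraically slice knot of genus one has a $0$-solvable derivative on some Seifert surface.
\end{corollary}

\begin{proof}
Propositions~\ref{prop:surface} and~\ref{prop:pairs} provide a derivative which is band-pass equivalent to a ribbon link. Ribbon links are $0$-solvable, and band-pass moves preserve $0$-solvability \cite{Mar15}.
\end{proof}

The knots of \cite[Corollary 1.1]{DMOP19} bound genus one surfaces carrying no $0$-solvable derivative. Corollary~\ref{cor:derivative} shows that this is a feature of the surfaces rather than of the knots. Some hypothesis on the knot is needed, since Park-Powell \cite[Theorem C]{PP18} found an algebraically slice knot with no $0$-solvable derivative on any Seifert surface.

\subsection{The solvable filtration.}\label{sect:filtration}

We work in the smooth category and use the definition of solvability adopted in \cite{DMOP19}. Write $M(L)$ for the $0$-framed surgery on a link $L\subseteq S^3$.

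\begin{definition}\label{def:solvable}
Let $n\ge0$ be an integer. A link $L$ with vanishing linking numbers is \textbf{$n$-solvable} if $M(L)$ bounds a compact oriented $4$-manifold $W$ with the following properties.
\begin{enumerate}
\item Inclusion induces an isomorphism $H_1(M(L))\to H_1(W)$.
\item $H_2(W)$ is freely generated by embedded surfaces $X_1,Y_1,\dots,X_k,Y_k$ with trivial normal bundles, whose only intersections are one transverse point of $X_j\cap Y_j$ for each $j$.
\item The fundamental groups of these surfaces map into the $n$th derived subgroup of $\pi_1(W)$.
\end{enumerate}
\end{definition}

For $n=1$, condition (3) says just that every loop on $X_j$ or $Y_j$ is nullhomologous in $W$.

\section{Band-pass moves}

This section contains two statements about a move introduced by Kauffman.

\begin{definition}
A \textbf{band-pass move} on a link passes one pair of parallel strands through another, where the two strands of each pair are oppositely oriented and belong to the same component. Links related by such moves and isotopy are \textbf{band-pass equivalent}.
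\end{definition}

The Arf invariant of a knot is that of the quadratic form $x\mapsto\lnk(x,x^+) \bmod 2$ on any Seifert surface. It is independent of the orientation of the knot and additive under connected sum.

\begin{proposition*}[\cite{Kau87}]
A knot with Arf invariant zero is band-pass equivalent to the unknot.
\end{proposition*}

Our first statement is known: it combines \cite[Theorem 8.9]{COT03} with the $4$-dimensional description of a band-pass move found in \cite{Mar15,CN20}. We include a proof for completeness.

\begin{proposition}\label{prop:solution}
If a knot $K$ has a derivative which is band-pass equivalent to a slice link, then $K$ is $1$-solvable.
\end{proposition}

\begin{proof}
A band-pass move is the effect of $0$-framed surgery on a Hopf link whose components encircle the two pairs of strands. (Slide each pair over the circle surrounding the other, and discard the Hopf link, which is now split.) The trace of this surgery is $(S^3\times[0,1])\#(S^2\times S^2)$. In it the link sweeps out disjoint annuli, and each of the two standard spheres meets these in two points of opposite sign on a single annulus.

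Let $L\subseteq F$ be the derivative. Stacking the traces and capping off with slice disks, we find disjoint disks bounded by $L$ in $V=B^4\# k(S^2\times S^2)$. Tube the standard spheres along disjoint arcs in these disks. This gives tori $X_j,Y_j$ which miss the disks, form a basis for $H_2(V)$, and have the normal bundles and intersections required by Definition~\ref{def:solvable}.

The disks miss a basis for $H_2(V)$, so they are nullhomologous rel boundary and induce the zero framing on $L$. This is also the framing given by $F$. Hence the disks thicken to $3$-dimensional $2$-handles attached to $F$ and missing the tori. Enlarge $V$ by an outer collar $S^3\times[0,1]$, and let $R$ be the union of these handles with $F\times[0,1]$. Since $F-L$ is connected and planar, $\partial R$ consists of $F\times\{1\}$ and a disk $\Delta$ bounded by $K$.

Let $W$ be the exterior of $\Delta$. This disk also misses the tori, so $\partial W=M(K)$ and the middle map is zero in the exact sequence of the pair $(V,W)$,
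$$
0\to H_2(W)\to H_2(V)\xrightarrow{\ \cdot\,\Delta\ }\Z\to H_1(W)\to 0.
$$
Thus $H_1(W)\cong\Z$ is generated by a meridian, and conditions (1) and (2) hold. The meridian meets $R$ once, so the class of a loop in $H_1(W)$ is its intersection number with $R$. The tori miss $R$, which gives (3).
\end{proof}

The second statement is where the Arf invariants cancel. Its proof uses Kauffman's technique of passing the bands of a surface through one another.

\begin{proposition}\label{prop:pairs}
Take $2n$ zero-framed parallel copies of any knot $J$, and join them in pairs by $n$ disjoint bands. The resulting $n$-component link $L$ is band-pass equivalent to a ribbon link.
\end{proposition}

\begin{proof}
Call the given bands \emph{joining bands}. The copies of $J$ bound disjoint parallel Seifert surfaces $\Sigma_1,\dots,\Sigma_{2n}$. Make the joining bands thin and put them in general position, so that they meet $\Sigma_q$ in finitely many short arcs, including one attaching arc on $\partial\Sigma_q$. Present $\Sigma_q$ as a disk $D_q$ containing all of these arcs, together with thin \emph{Seifert bands}. All of the bands are now disjoint, and only the joining bands pass through the disks. The edges of any band are oppositely oriented strands of one component of $L$, so passing a band through a band is a band-pass move.

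Choose a small ball $B_q$ centered on $\partial D_q$ and missing the joining bands. Slide the feet of the Seifert bands of $\Sigma_q$ along $\partial D_q$ into $B_q$, avoiding the foot of the joining band. The complement of the disks is simply connected, so the cores of these Seifert bands can be homotoped into $B_q$, rel endpoints, without crossing a disk. A generic homotopy is realized by isotopies and band-pass moves. Do this for every $q$. The result is the ribbon link $L_0$ bounded by the disks and joining bands, with a local knot tied in at each $B_q$. This local knot is the boundary of the altered surface $\Sigma_q$.

Passing bands changes self-linking numbers on $\Sigma_q$ by even amounts, so each local knot has Arf invariant $\Arf(J)$. Each component of $L_0$ carries exactly two of them. Slide these together to form one local knot of Arf invariant $2\Arf(J)=0$, and untie it by Kauffman's theorem.
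\end{proof}

\section{Proof of Theorem \ref{thm:main}.}

It remains to find a derivative to which Proposition~\ref{prop:pairs} applies. We do so by compressing the Seifert surface along a surface instead of a disk. (For operations of this kind in general, compare \cite{Ino23}.)

\begin{proposition}\label{prop:surface}
Let $a$ be a derivative on a genus one Seifert surface $F$ for $K$. Then $K$ bounds a Seifert surface $F'$, of some genus $n$, carrying a derivative obtained from $2n$ zero-framed parallel copies of $a$ by joining them in pairs with $n$ disjoint bands.
\end{proposition}

\begin{proof}
Let $b\subseteq F$ be a simple closed curve crossing $a$ once. The numbers $\lnk(a,b^+)$ and $\lnk(a,b^-)=\lnk(b,a^+)$ differ by one. Name the sides of $F$ so that the first is even. Dehn twisting $b$ along $a$ preserves both numbers and changes $\lnk(b,b^+)$ by plus or minus their sum, which is odd. So we may assume that $\lnk(b,b^+)$ is even as well.

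By Alexander duality, $b^+=b\times\{1\}$ is now nullhomologous mod $2$ in the exterior of a bicollar $F\times[-1,1]$. It therefore bounds a connected, properly embedded, possibly non-orientable surface there. Add $b\times[0,1]$ to obtain a surface $G$ with $G\cap F=\partial G=b$. Thicken $G$ to its normal interval bundle $H$, so that $A=H\cap F$ is an annular neighborhood of $b$, made up of the fibers over $b$, and $a\cap A$ is one fiber. As in Figure~\ref{fig:surgery}, set
$$
F'=(F\cup\partial H)-\operatorname{int}A,
\qquad
Z=H\cup (F\times[-1,0]).
$$
The surface $F'$ is connected, has boundary $K$, and is orientable because it lies in the boundary of the $3$-manifold $Z\subseteq S^3$. Orient it so that $Z$ lies on its negative side. Put $n=1-\chi(G)$. Since $A$ has been replaced by a double cover of $G$, we have $\chi(F')=-1+2\chi(G)=1-2n$, and $F'$ has genus $n$. If $n=0$ we are done, so suppose that $n\ge1$.

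\begin{figure}[h]
\begin{tikzpicture}[scale=.9]
\draw[very thick] (-2,0)--(2,0) node[right]{$F$};
\draw[thick] (0,0)--(0,1.7) node[above]{$G$};
\fill (0,0) circle (2pt);
\node at (0,-.35) {$b$};
\draw[->] (3.2,.7)--(4.2,.7);
\begin{scope}[xshift=7cm]
\fill[gray!20] (-2,-.7) rectangle (2,0);
\fill[gray!45] (-.4,0) rectangle (.4,1.7);
\draw[very thick] (-2,0)--(-.4,0)--(-.4,1.7);
\draw[very thick] (.4,1.7)--(.4,0)--(2,0) node[right]{$F'$};
\draw[dashed] (-.4,0)--(.4,0);
\node at (0,.95) {$H$};
\node at (0,-.3) {$A$};
\end{scope}
\end{tikzpicture}
\caption{A cross section transverse to $b$, with $Z$ shaded. At an endpoint of $\kappa_i$, the dark strip is one end of the band $\beta_i$ and the heavy curves on the right belong to $L_i$.}\label{fig:surgery}
\end{figure}

Choose disjoint arcs $\kappa_1,\dots,\kappa_n$ which cut $G$ into a disk, and slide their $2n$ endpoints along $b$ until they are close to $a\cap b$. Through each endpoint runs a parallel copy of $a$ on $F$, crossing $A$ in a fiber. These copies are zero-framed because $\lnk(a,a^+)=0$. The part of $H$ over $\kappa_i$ is a band $\beta_i$ joining two of them. Let $L_i$ be the band sum. It is formed by deleting the two ends of $\beta_i$, which lie in $A$, and inserting its two sides, which lie in $F'$. Thus $L=L_1,\dots,L_n$ is a link on $F'$ of the required form. We check that it is a derivative.

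First, $F'-L$ is connected. Indeed, $L$ cuts $\partial H-A$ into two disks, one on each side of the disk $G-\bigcup\kappa_i$. It cuts $F-A$ into $2n$ strips running parallel to $a$, one of which has a hole bounded by $K$. The two ends of a strip lie on opposite sides of $A$ over the same arc of $b$, so each strip joins one disk to the other.

Second, the linking numbers vanish. The band $\beta_i$ shows that $L_i$ is homologous in $F\cup H$ to $e_i\,a$ for some $e_i\in\{0,\pm2\}$. Consequently the negative pushoff $L_j^-$ from $F'$ is homologous in $Z-F'$ to $e_j\,a^-$, where $a^-=a\times\{-1\}$. Since $Z-F'$ misses $L_i$ and $F\cup H$ misses $a^-$,
\[
\lnk(L_j,L_i^+)=\lnk(L_i,L_j^-)=e_j\lnk(L_i,a^-)=e_ie_j\lnk(a,a^-)=0.\qedhere
\]
\end{proof}

The three propositions now combine to give the theorem.

\begin{theorem}\label{thm:main}
Let $K\subseteq S^3$ be an algebraically slice knot which bounds a Seifert surface of genus one. Then $K$ is $1$-solvable.
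\end{theorem}

\begin{proof}
Let $a$ be a derivative on the genus one surface. By Proposition~\ref{prop:surface}, $K$ has a derivative made of zero-framed parallel copies of $a$ joined in pairs. This derivative is band-pass equivalent to a ribbon link by Proposition~\ref{prop:pairs}. Hence $K$ is $1$-solvable by Proposition~\ref{prop:solution}.
\end{proof}

\end{document}
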